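\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Sharp fronts beyond controlled velocity growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

C\'ordoba and Fefferman proved that two arcs carried by a two dimensional incompressible flow cannot collapse onto each other while $\int_0^T\|u\|_{L^\infty}dt$ is finite. We prove a criterion that contains theirs, allows logarithmically unbounded velocities, and has an optimal constant. For the Euler, Boussinesq and ideal MHD equations we show that the running maximum of the $L^2$ norms of vorticity and current can take the place of $\|u\|_{L^\infty}$. The exponent 2 cannot be lowered: we construct a smooth, finite energy solution of the unforced Euler equations in the plane, with vorticity in $L^p$ for every $1\le p<2$, that forms a sharp front in finite time.

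\section{Introduction}

This paper asks what a two dimensional incompressible flow must do in order to press two level curves of a convected scalar together along a whole arc. The point $x=(x_1,x_2)$ ranges over $\R^2$ or $\R^2/\mathbb Z^2$, the time over $[0,T)$, and the scalar $\theta$ and the velocity $u$ obey
\begin{equation}\label{eq:main}
D_t\theta=0,\qquad D_t=\partial_t+u\cdot\nabla,\qquad u=\nabla^\perp\psi,
\end{equation}
where $z^\perp=(-z_2,z_1)$.

Such a collapse is called a sharp front. It is the usual picture of a current sheet in ideal Magnetohydrodynamics (MHD), see Parker~\cite{P}. Constantin-Majda-Tabak~\cite{CMT} proposed it as a blow-up scenario for the Quasi-geostrophic equation (QG), and C\'ordoba~\cite{C} excluded it for a simple hyperbolic saddle. Singularities have recently been announced for the Boussinesq equations with a smooth force (Alp\"oge-Buckmaster~\cite{AB}) and for QG (Silvestre~\cite{S}), so it is natural to ask which shapes a singularity can have.

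We write $\omega=\curl u=\partial_1u_2-\partial_2u_1$ and close (\ref{eq:main}) in one of four ways.

\medskip
\textbf{MHD}: $\quad D_t\omega=B\cdot\nabla j$, where $B=\nabla^\perp\theta$ and $j=\curl B$.

\textbf{QG}: $\quad\psi=-(-\Delta)^{-1/2}\theta$.

\textbf{Boussinesq}: $\quad D_t\omega=\partial_1\theta$.

\textbf{Euler}: $\quad D_t\omega=0$, and $\theta$ is passive.
\medskip

Except in MHD we set $B=0$ and $j=0$. We call a solution \textbf{smooth} if $u$, $\theta$, $\partial_tu$, $\partial_t\theta$ have continuous spatial derivatives of all orders; these need not be bounded at infinity. A solution has \textbf{finite energy} if $\|u\|_{L^2}+\|B\|_{L^2}$ is bounded on $[0,T)$ and, for Boussinesq, $\theta$ is bounded.

\section{Criterion}

The theorem of Beale-Kato-Majda~\cite{BKM} and its analogues for MHD, QG and Boussinesq (see \cite{CKS}, \cite{CMT}, \cite{ES}) detect every singularity, but they involve $L^\infty$ norms of derivatives. For sharp fronts much less is needed. C\'ordoba-Fefferman~\cite{CF1} proved that there are none under \textbf{controlled velocity growth}, that is, when
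\begin{equation}\label{eq:CF}
\int_0^T\sup_{S_t}|u|\,dt<\infty,
\end{equation}
where $S_t$ is the region between the arcs. C\'ordoba-Fefferman-de la Llave~\cite{CFL} extended this to squirt singularities in any dimension, under the same kind of hypothesis. For QG, finite time fronts were excluded in~\cite{CF2} without (\ref{eq:CF}), provided that the collapse is semi-uniform, meaning that the ratio of the largest to the smallest thickness stays bounded. For patches, contact has been excluded under bounds on the regularity of the interface (see Gancedo-Strain~\cite{GS}, Kiselev-Luo~\cite{KL}, Jeon-Zlato\v s~\cite{JZ}). We assume no uniform bound on the slope or the curvature of the arcs.

For a \textbf{general flow}, Theorem 1 allows the mean horizontal velocity across a section of thickness $\delta$ to be as large as $\alpha(t)+\beta(t)\log^+(1/\delta)$. It shows that a sharp front requires
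\[
\int_0^T\big[\alpha+\beta\,(1+\log K)\big]\,dt=\infty,
\]
where $K(t)$ is the area of $S_t$ divided by the area of its middle part. When $\alpha$ and $\beta$ are integrable it gives the optimal rate of divergence. The theorem of \cite{CF1} is the case $\beta=0$.

For \textbf{QG}, it follows that a front requires $K\ge e^{c/(T-t)}$ along a sequence of times, whereas semi-uniformity keeps $K$ bounded. We find the best constant $c$ in the class of bounded solutions.

For \textbf{Euler}, \textbf{Boussinesq} and \textbf{MHD}, Theorem 2 shows that a sharp front requires
\[
\int_0^T\sup_{s\le t}\big(\|\omega(s)\|_{L^2}+\|j(s)\|_{L^2}\big)\,dt=\infty .
\]
With $L^p$, $p>2$, in place of $L^2$ this follows from (\ref{eq:CF}) and the Sobolev inequality. The endpoint $p=2$ is false for general divergence-free fields (Remark 3), so the proof has to use the equation for $\omega$.

One would most like to have no hypothesis at all. Theorem 3 shows that this is impossible for smooth finite energy solutions of these three equations in the plane, and that $p=2$ is the exact threshold. The example solves Euler, hence Boussinesq and MHD with $\theta=0$. Its initial vorticity is unbounded at infinity, so it does not conflict with the classical global regularity theorem. We do not settle whether QG, Boussinesq or MHD can form a sharp front from smooth periodic or Schwartz data.

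\section{Sharp Fronts}

We use the definitions of \cite{CF1}. Let $f_-<f_+$ belong to $C^1([a,b]\times[0,T))$, and put
\[
\Gamma_\pm(t)=\{x_2=f_\pm(x_1,t)\},\qquad S_t=\{f_-<x_2<f_+\},\qquad \delta=f_+-f_-,
\]
always with $a\le x_1\le b$. We assume that the arcs \textbf{move with the fluid}, that is, $u_2=\partial_tf_\pm+u_1\partial_1f_\pm$ on $\Gamma_\pm$. They form a \textbf{sharp front} at time $T$ if $\delta$ is bounded and $\delta(x_1,t)\to0$ as $t\to T$ for every $x_1\in[a,b]$. In this section $T=\infty$ is allowed, and $u$ need only be continuous near $\overline{S_t}$ for $t<T$.

Fix $0<d<(b-a)/2$ and define
\[
A(t)=\int_a^b\delta\,dx_1,\qquad A_d(t)=\int_{a+d}^{b-d}\delta\,dx_1,\qquad K(t)=\frac{A(t)}{A_d(t)} .
\]
At a sharp front $A(t)\to0$, by dominated convergence. The flux between the arcs is
\[
m(x_1,t)=\int_{f_-}^{f_+}u_1\,dx_2=\psi(x_1,f_-,t)-\psi(x_1,f_+,t).
\]
As observed in \cite{CF1}, $\partial_1[\psi(x_1,f_\pm,t)]=\partial_tf_\pm$, and so $\partial_t\delta+\partial_1m=0$. We assume that
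\begin{equation}\label{eq:flux}
|m|\le\delta\Big(\alpha(t)+\beta(t)\log^+\frac1\delta\Big)
\end{equation}
with $\alpha,\beta\ge0$ locally integrable on $[0,T)$. The first lemma uses the moving endpoints of \cite{CF1}.

\begin{Lm}
If $s\le t<T$, $\lambda\ge0$ and $\int_s^t(\alpha+\lambda\beta)\le d$, then
\[
A_d(s)\le A(t)+2e^{-\lambda}\int_s^t\beta .
\]
\end{Lm}

Proof: Since $\delta\log(e^{-\lambda}/\delta)\le e^{-\lambda}$, we have $|m|\le(\alpha+\lambda\beta)\delta+\beta e^{-\lambda}$. Let $R(\tau)=\int_s^\tau(\alpha+\lambda\beta)$, $\tilde a=a+d-R$ and $\tilde b=b-d+R$. For almost every $\tau\in[s,t]$,
\[
\frac{d}{d\tau}\int_{\tilde a}^{\tilde b}\delta\,dx_1=(R'\delta-m)\big|_{\tilde b}+(R'\delta+m)\big|_{\tilde a}\ge-2\beta e^{-\lambda}.
\]
Integrate from $s$ to $t$. \qed

\begin{Thm}
Assume (\ref{eq:flux}) with $\alpha,\beta$ integrable on $[0,T)$, and let $I(t)=\int_t^T\beta$. If a sharp front forms at time $T$, or merely if $\inf A=0$, then $I(t)>0$ for all $t<T$ and
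\begin{equation}\label{eq:rate}
\liminf_{t\to T}\ \frac{1}{\log(1/I(t))}\int_0^t\beta\log K\,ds\ \ge\ d .
\end{equation}
In particular, there is no sharp front if $\int_0^T\beta\log K\,dt<\infty$, or if $\limsup_{t\to T}I(t)\log K(t)<d$.
\end{Thm}

Proof: For $\lambda\ge\lambda_0=\max\{1,2d,\log(3/A_d(0))\}$ let $t_\lambda$ be the first time at which $A=e^{-\lambda}$. Let $J_\lambda$ be the interval of times $s\in[0,t_\lambda]$ with $\int_s^{t_\lambda}(\alpha+\lambda\beta)\le d$. By Lemma 1 and the choice of $t_\lambda$,
\begin{equation}\label{eq:window}
A_d(s)\le2e^{-\lambda}\quad\text{and}\quad A(s)\ge e^{-\lambda}\qquad\text{for }s\in J_\lambda .
\end{equation}
Hence $0\notin J_\lambda$, and therefore
\begin{equation}\label{eq:length}
\int_{J_\lambda}(\alpha+\lambda\beta)=d .
\end{equation}
Since $A_d$ is continuous and positive on $[0,T)$, (\ref{eq:window}) shows that $\min J_\lambda\to T$ as $\lambda\to\infty$. Thus $\int_{J_\lambda}\alpha\to0$. Given $0<d'<d$, there is then $\lambda_1$ with $\int_{J_\lambda}\beta\ge d'/\lambda$ for all $\lambda\ge\lambda_1$. In particular $I>0$.

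For fixed $s$, (\ref{eq:window}) confines the $\lambda$ with $s\in J_\lambda$ to an interval of length $\log(2K(s))$. By Fubini's theorem,
\begin{align*}
\int_0^t\beta\log(2K)\,ds&\ge\int_{\lambda_1}^\infty\int_{J_\lambda\cap[0,t]}\beta\,ds\,d\lambda\\
&\ge\int_{\lambda_1}^\infty\Big(\frac{d'}\lambda-I(t)\Big)_+d\lambda\ \ge\ d'\log\frac{d'}{\lambda_1I(t)}-d' .
\end{align*}
Letting $t\to T$ and then $d'\to d$ gives (\ref{eq:rate}). The last assertion follows because $\int_0^t\beta/I=\log(I(0)/I(t))$. \qed

\begin{Cor}
Let $\theta$ solve QG, be bounded in $L^2$, and take values in an interval of length $\Theta$. If a sharp front forms at a time $T<\infty$, then
\[
\limsup_{t\to T}\,(T-t)\log K(t)\ \ge\ \liminf_{t\to T}\frac{1}{|\log(T-t)|}\int_0^t\log K\,ds\ \ge\ \frac{\pi d}{\Theta}.
\]
\end{Cor}

Proof: We follow the constant in the log-Lipschitz estimate for $\psi$ of \cite{C}, \cite{CF2}. Suppose that $\delta\le1/8$, and let $z$ be the midpoint of the vertical segment between the arcs. In the plane,
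\[
|m|=\frac1{2\pi}\Big|\int\kappa(y)\theta(z+y)\,dy\Big|,\qquad \kappa(y)=\frac1{|y-\frac\delta2e_2|}-\frac1{|y+\frac\delta2e_2|},
\]
and $\kappa=\delta y_2|y|^{-3}+O(\delta^2|y|^{-3})$ for $|y|\ge\delta$. The region $|y|>1/4$ contributes $O(\delta\|\theta\|_{L^2})$, and so does the smooth correction to the kernel on the torus. In $|y|\le1/4$ we may subtract from $\theta$ the midpoint of its range, because $\kappa$ is odd. The integral of $|\kappa|$ over this disc is at most $4\delta\log(1/\delta)+C\delta$. Longer segments are cut into pieces of length between $1/16$ and $1/8$. Hence (\ref{eq:flux}) holds with a constant $\alpha$ and $\beta=\Theta/\pi$, and Theorem 1 applies. \qed

\begin{Rem}
The constants in Theorem 1 and Corollary 1 are optimal. On the torus, $\theta=\operatorname{sign}\sin2\pi x_2$ is a steady weak solution of QG with $\Theta=2$. Summing its Fourier series gives $u=(\frac2\pi\log|\cot\pi x_2|,0)$. The graphs of
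\[
f_c(x_1,t)=\frac1\pi\arctan\exp\frac{\pi(x_1-c)}{2(T-t)}
\]
lie in the region where $u$ is smooth. They move with the fluid, since $u_1=(c-x_1)/(T-t)$ on them. Over $[a,b]\subset(-1,0)$ the arcs $f_+=f_0$ and $f_-=f_{1/2}$ form a sharp front, with $\pi\delta=(1+o(1))\exp\frac{\pi x_1}{2(T-t)}$. Thus $\log K=\frac{\pi d}{2(T-t)}+o(1)$, and equality holds in both results.
\end{Rem}

\begin{Rem}
The proof also gives a growth bound when $\alpha,\beta$ are only locally integrable. By (\ref{eq:length}), $\int_{J_\lambda}(\alpha+\beta)\ge d/\lambda$. If $A(t)\le e^{-\lambda_0}$, integration over $\lambda_0\le\lambda\le\log(1/A(t))$ gives
\[
\log\log\frac1{A(t)}\le\log\lambda_0+\frac1d\int_0^t(\alpha+\beta)\log(2K)\,ds .
\]
For QG, the double exponential bound of \cite{CF2} therefore holds for the area as soon as $\log K$ has bounded time averages.
\end{Rem}

\section{Controlled Enstrophy Growth}

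In this section $T<\infty$, $\delta$ is bounded, and $(u,\theta)$ is a smooth finite energy solution of Euler, Boussinesq or MHD. For Boussinesq and MHD we assume that $\theta$ is constant on each of the arcs $\Gamma_\pm$. For Euler they are any arcs that move with the fluid. We assume \textbf{controlled enstrophy growth}, by which we mean
\begin{equation}\label{eq:ens}
\int_0^T\sup_{s\le t}\big(\|\omega(s)\|_{L^2}+\|j(s)\|_{L^2}\big)\,dt<\infty .
\end{equation}

The idea is to use Bernoulli's law. The vorticity outside $S_t$ induces a potential flow in $S_t$. Along a trajectory its potential grows at the rate $\frac12|u|^2$, up to the pressure and the effect of the vorticity inside $S_t$. The potential is bounded because the arcs are graphs, and the pressure is bounded by the enstrophy. So the fluid in $S_t$ cannot move fast for long.

After a translation and a dilation, $[a,b]=[-3,3]$. A periodic solution is regarded as a function on the plane. Since $\delta$ is bounded, its norms over $S_t$ are bounded by multiples of its norms over a period. Constants $C$ depend only on the bounds in the definition of finite energy and, in the periodic case, on the period and $\sup\delta$.

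Let $n(t)=\sup_{s\le t}(\|u\|_{H^1}+\|B\|_{H^1})$, which is integrable by (\ref{eq:ens}), and put
\[
N(t)=N_0+\int_0^1n\big(t+\sigma(T-t)/2\big)\,d\sigma ,
\]
with $N_0\ge2$ to be chosen. Then $N\ge n$, $N$ is nondecreasing and locally Lipschitz, and both $N$ and $N'/N^2$ are integrable on $[0,T)$. Fix a smooth $\chi_0$ with values in $[0,1]$, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Set
\[
\chi(z,t)=\chi_0(N(t)|z|),\qquad k(z)=\frac{z^\perp}{2\pi|z|^2}.
\]
The second identity below is a local form of Wente's inequality~\cite{W}.

\begin{Lm}
For $v=u$ or $v=B$, and every $x$,
\begin{align*}
\int(\chi k)(x-y)\,\curl v(y)\,dy&=v(x)+O(N),\\
\int(\chi k)(x-y)\cdot v(y)\,\curl v(y)\,dy&=\tfrac12|v(x)|^2+O(N^2).
\end{align*}
\end{Lm}

Proof: Let $g(y)$ be the compactly supported function of $r=|y-x|$ with $\partial_rg=\chi/(2\pi r)$. Then $\Delta g$ is the Dirac mass at $x$ plus a function $e$ supported in $r\le1/N$, with $|e|\le CN^2$. Also $(\chi k)(x-y)\cdot c=\nabla g\cdot c^\perp$ for every vector $c$.

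For constant $c$ we have $c^\perp\curl v=c\cdot\nabla v-\nabla(c\cdot v)$, and $c\cdot\nabla v$ is divergence-free. So the first integral equals $v(x)+\int ev$, and $|\int ev|\le CN\|v\|_{L^2}$.

Next, $v^\perp\curl v=v\cdot\nabla v-\nabla\frac12|v|^2$ and $\dv(v\cdot\nabla v)=-2\det\nabla v$. So the second integral equals
\[
\tfrac12|v(x)|^2+\tfrac12\int e|v|^2-\int_0^{1/N}\frac{\chi}{\pi r}\int_{|y-x|<r}\det\nabla v\,dy\,dr .
\]
The middle term is $O(N^2)$. The inner integral in the last term is $\oint(v_1-\bar v_1)\,dv_2$ over the circle of radius $r$, where $\bar v_1$ is the mean of $v_1$ on the circle. By Wirtinger's inequality its modulus is at most $r\oint|\nabla v|^2$. The last term is therefore $O(\|\nabla v\|_{L^2}^2)$. \qed

\medskip
Let $S_t^\circ=S_t\cap\{|x_1|<2\}$. Let $D_+(t)$ and $D_-(t)$ be the parts of $\{|x_1|<3\}$ above $\Gamma_+$ and below $\Gamma_-$. Let $\vartheta_\pm(z)$ be a branch of $\frac1{2\pi}\arg z$ off the ray $\{z_1=0,\ \pm z_2\ge0\}$, with $|\vartheta_\pm|\le1$. Then $\nabla\vartheta_\pm=k$. If $x\in S_t$ and $y\in\overline{D_\pm}$, the point $x-y$ is not on this ray. With $\phi_\pm=\chi\vartheta_\pm$, define for $x\in S_t^\circ$
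\[
\Phi(x,t)=\sum_\pm\int_{D_\pm(t)}\phi_\pm(x-y,t)\,\omega(y,t)\,dy .
\]
Finally let $W=(|u|^2+|B|^2)^{1/2}$, $H=|\omega|+|j|$ and
\[
J(x,t)=\int_{y\in S_t,\ |x-y|<1/2}\frac{(W(x)+W(y))\,H(y)}{|x-y|}\,dy .
\]

\begin{Lm}
On $S_t^\circ$ we have $|\Phi|\le C$, and $|\Phi(x,t)-\Phi(x',t)|\le CN|x-x'|^{1/2}$ if $|x-x'|\le1/2$. For almost every $t$,
\begin{equation}\label{eq:bern}
D_t\Phi\ge\tfrac12W^2-C\big(NW+N^2+N'/N+J\big).
\end{equation}
\end{Lm}

Proof: By the Cauchy-Schwarz inequality, the integral of $H$ over a disc of radius $1/N$ is at most $C$. This gives $|\Phi|\le C$. Since $|\nabla\phi_\pm(z)|\le C/|z|$ for $z_1\ne0$,
\[
|\phi_\pm(x-y)-\phi_\pm(x'-y)|\le C\min\Big\{1,\frac{|x-x'|}{|x_1-y_1|}\Big\}.
\]
The left side vanishes for $|x-y|>1$, so its $L^2$ norm in $y$ is at most $C|x-x'|^{1/2}$. The H\"older bound follows.

The regions $D_\pm$ move with the fluid near the support of $\phi_\pm(x-\cdot)$. Hence
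\[
D_t\Phi=\sum_\pm\int_{D_\pm}\Big[\nabla\phi_\pm\cdot\big(u(x)-u(y)\big)\,\omega+\partial_t\phi_\pm\,\omega+\phi_\pm\,D_t\omega\Big]dy,
\]
with $\phi_\pm$ and its derivatives evaluated at $x-y$. The second term is $O(N'/N)$. The third vanishes for Euler. For Boussinesq we subtract from $\theta$ its value on $\Gamma_\pm$ and integrate by parts, and the third term is $O(\|\theta\|_{L^\infty})$. For MHD, $D_t\omega=\dv(jB)$ and $B$ is tangent to $\Gamma_\pm$, so the third term equals $\sum_\pm\int_{D_\pm}\nabla\phi_\pm\cdot B(y)\,j(y)\,dy$.

Now write $\nabla\phi_\pm=\chi k+\vartheta_\pm\nabla\chi$. The terms containing $\nabla\chi$ are $O(NW(x)+N^2)$. In the terms containing $\chi k$ we extend the integral to the whole plane, with an error $O(J)$. By Lemma 2 the extended integrals add up to
\[
|u(x)|^2-\tfrac12|u(x)|^2+\tfrac12|B(x)|^2+O(NW(x)+N^2).
\]
This proves (\ref{eq:bern}). \qed

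\medskip
We have no pointwise bound for $J$ in terms of $N$ and $W$. We will bound its average over a suitably chosen part of the fluid.

\begin{Thm}
Let a smooth finite energy solution of Euler, Boussinesq or MHD have controlled enstrophy growth on $[0,T)$, $T<\infty$. Then two level curves of $\theta$ cannot form a sharp front at time $T$. For Euler the same holds for any two arcs that move with the fluid.
\end{Thm}

Proof: Suppose that $A(t)\to0$. Fix $N_0$ so that $|\Phi|/N\le\frac1{10}$. For $t_0\le t<T$ and $x\in S_t^\circ$ put
\[
\zeta(x,t)=x_1^2-\frac{\Phi(x,t)}{N(t)}-c(t),\qquad c(t)=C_1\int_{t_0}^t\Big(N+\frac{N'}{N^2}\Big).
\]
The constant $C_1$ is fixed below, and no constant $C$ depends on $C_1$ or $t_0$. We take $t_0$ so close to $T$ that $c\le\frac1{10}$ and $\sup_{t\ge t_0}A$ is smaller than a suitable absolute constant. By Lemma 3 and Young's inequality,
\begin{gather}
|\zeta(x,t)-\zeta(x',t)|\le C|x-x'|^{1/2}\qquad\text{if }|x-x'|\le\tfrac12,\label{eq:hol}\\
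D_t\zeta\le-\frac{W^2}{4N}+\frac{CJ}N+(C-C_1)\Big(N+\frac{N'}{N^2}\Big).\label{eq:zeta}
\end{gather}

\emph{Choice of a level.} Let
\[
\mu(s)=\sup_{t_0\le t<T}\big|\{x\in S_t^\circ:\zeta(x,t)\le s\}\big| .
\]
This function is nondecreasing, it is at most $\sup_{t\ge t_0}A$, and $\mu(\frac15)>0$. Choose $s\ge\frac15$ at which $\mu(s)^{1/16}-s$ is within $\mu(\frac15)^{1/16}$ of its supremum over $[\frac15,\infty)$. Put $\eta=\mu(s)^{1/16}$, a small positive number. Then
\begin{equation}\label{eq:sel}
s\le\tfrac15+\eta,\qquad \mu(s+\tau)\le(2\eta+\tau)^{16}\quad\text{for all }\tau\ge0 .
\end{equation}
Define
\[
w=e^{(s-\zeta)/\eta^2},\qquad\Omega_t=\{x\in S_t^\circ:\zeta<s+\eta\},\qquad Z(t)=\int_{\Omega_t}\big(w-e^{-1/\eta}\big)dx .
\]
Let $M=\int_{\Omega_t}w$, and write $\langle F\rangle=M^{-1}\int_{\Omega_t}wF$. On $\Omega_t$ we have $x_1^2<\frac25+2\eta<1$. So $Z$ is the integral over $S_t^\circ$ of $(w-e^{-1/\eta})_+$, a function that vanishes for $|x_1|\ge1$. The flow preserves area and the arcs move with it. Hence $Z$ is locally Lipschitz and
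\begin{equation}\label{eq:Z}
Z'=-\eta^{-2}\int_{\Omega_t}w\,D_t\zeta\,dx\qquad\text{almost everywhere}.
\end{equation}
By the definition of $\eta$ there is $t_1\in[t_0,T)$ with $Z(t_1)\ge\eta^{16}/2$.

\emph{The average of $J$.} We claim that whenever $Z(t)\ge\eta^{16}/4$,
\begin{equation}\label{eq:J}
\langle J\rangle\le CN\langle W^2\rangle^{1/2}+CN^2 .
\end{equation}
Split $J=J_1+J_2$, where $J_1$ comes from $|x-y|>\eta^4$ and $J_2$ from $|x-y|\le\eta^4$.

Let $x\in\Omega_t$ and $\eta^4\le r\le\frac12$. By (\ref{eq:hol}) and (\ref{eq:sel}), the part of $S_t$ within distance $r$ of $x$ has area at most $(3\eta+Cr^{1/2})^{16}\le Cr^4$. Summing over dyadic $r$, we see that $|x-y|^{-1}$ has $L^2$ and $L^3$ norms at most $C$ on the domain of integration of $J_1$. Therefore
\[
J_1(x)\le C\|H\|_{L^2}\big(W(x)+\|W\|_{L^6}\big)\le CNW(x)+CN^2 .
\]

For $J_2$, tile the plane by squares $Q$ of side $\eta^4$. For those that meet $\Omega_t$ let $F_Q=S_t\cap3Q\subset S_t^\circ$. By (\ref{eq:hol}), $w$ is comparable on $F_Q$ to a constant $w_Q$. For any set $F$ and any $x$ we have $\int_F|x-y|^{-1}dy\le C|F|^{1/2}$. Schur's test, the Cauchy-Schwarz inequality and the bounded overlap of the $F_Q$ give
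\begin{align*}
\int_{\Omega_t}wJ_2&\le C\sum_Qw_Q|F_Q|^{1/2}\|W\|_{L^2(F_Q)}\|H\|_{L^2(F_Q)}\\
&\le CN\Big(\int_{S_t^\circ}w\Big)^{1/2}\Big(\int_{S_t^\circ}wW^2\Big)^{1/2}.
\end{align*}
Outside $\Omega_t$ we have $w\le e^{-1/\eta}\le\eta^{16}/4\le M$. So the last two integrals are at most $2M$ and $M(\langle W^2\rangle+C)$. This proves (\ref{eq:J}).

\emph{Conclusion.} By (\ref{eq:zeta}), (\ref{eq:J}) and Young's inequality, $\langle D_t\zeta\rangle\le(C-C_1)(N+N'/N^2)$ with a new constant $C$. We take $C_1$ equal to this constant. By (\ref{eq:Z}), $Z'\ge0$ at almost every time at which $Z\ge\eta^{16}/4$. Hence $Z\ge\eta^{16}/2$ on $[t_1,T)$. But $\zeta\ge-\frac15$, so $Z(t)\le e^{1/\eta^2}A(t)\to0$, a contradiction. \qed

\medskip
For periodic solutions of Boussinesq, $\|\omega(t)\|_{L^2}\le\|\omega(0)\|_{L^2}+\int_0^t\|\nabla\theta\|_{L^2}$. A sharp front thus requires $\int_0^T\int_0^t\|\nabla\theta\|_{L^2}\,ds\,dt=\infty$. This is the condition of E-Shu~\cite{ES} with $L^2$ in place of $L^\infty$.

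\section{Formation of a Sharp Front}

From now on $x\in\R^2$ and $0<T<\infty$. Let $u$ be a smooth divergence-free field. We say that $u$ \textbf{sweeps the axis} if the following hold: the trajectory through every point of $\R^2\times[0,T)$ exists on all of $[0,T)$; on the axis $x_2=0$ we have $u_2=0$ and $u_1\ge0$; and every particle on the axis lies in $x_1>3$ at some time before $T$.

\begin{Lm}
If $u$ sweeps the axis, there is a smooth bounded solution of $D_t\theta=0$ with two level curves, for different values of $\theta$, that form a sharp front over $[-1,1]$ at time $T$.
\end{Lm}

Proof: Let $X$ be the flow and write $X((q,0),t)=(\xi(q,t),0)$. Each $\xi(\cdot,t)$ is an increasing diffeomorphism of $\R$, and $\xi$ is nondecreasing in $t$. Let $\mathcal D=\{(q,t):\xi(q,t)\le3\}$. For every $q_0$, the set $\mathcal D\cap\{q\ge q_0\}$ is a compact subset of $(-\infty,3]\times[0,T)$.

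For a smooth function $h$ put $Y(q,t)=X((q,h(q)),t)$. By the compactness just noted, there is a positive nondecreasing function $\epsilon$ on $(-\infty,3]$ such that $|h|+|h'|\le\epsilon$ implies
\[
\partial_qY_1>0,\qquad|Y-(\xi,0)|\le\min\{1,T-t\}\qquad\text{on }\mathcal D .
\]
Choose a smooth $g>0$ on $\R$ with $g(q)\le\frac12e^{q-3}\epsilon(q)$ for $q\le3$. Then $h(q)=\int_{-\infty}^qg$ is positive and satisfies this condition.

At each time, the curve $\{Y(q,t):(q,t)\in\mathcal D\}$ is a graph $x_2=f_+(x_1,t)$ over an interval containing $(-\infty,2]$. By the implicit function theorem, $f_+$ is $C^1$ on $[-1,1]\times[0,T)$. Since the axis is invariant, $0<f_+\le T-t$. Take $f_-=0$ and $\theta(x,0)=\tanh(x_2/h(x_1))$. \qed

\begin{Rem}
A divergence-free field that is bounded in $H^1$ can sweep the axis, so Theorem 2 has no purely kinematic proof. We use a small travelling bump, as in the vanishing of geodesic distance of Michor-Mumford~\cite{MM}. The fields
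\[
v_M=-\nabla^\perp\Big(\frac{x_2}{\sqrt M}\sum_{i=1}^M\chi_0(2^i|x|)\Big)
\]
are bounded in $H^1$. On the axis they are nonnegative multiples of $e_1$, and $v_M(0)=\sqrt Me_1$. Let $t_n=T(1-2^{-n})$. On $[t_{n-1},t_n]$ take $u=\lambda_n(t)v_{M_n}(x-\xi_n(t)e_1)$, where $0\le\lambda_n\le1$ is a bump function supported in $(t_{n-1},t_n)$ and $\xi_n'=\lambda_n\sqrt{M_n}$. Then $\xi_ne_1$ is a trajectory. Start it at the current position of the particle issued from $(-n,0)$, and take $M_n$ so large that it passes $x_1=3$.
\end{Rem}

To sweep the axis with an Euler flow, we send in smaller and faster vortex dipoles from farther and farther away. Arrival from infinity is also the mechanism of the dispersive blow-up of Bona-Saut~\cite{BS}. Lamb dipoles have served as building blocks in Bru\`e-Colombo-Kumar~\cite{BCK} and Abe-Jeong-Yao~\cite{AJY}, and Choi-Jeong~\cite{CJ} estimated the speed of a perturbed one.

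Vorticities are now given on $\R^2_+=\{x_2>0\}$ and extended as odd functions of $x_2$. Let $\mathcal C$ be the set of nonnegative functions in $C_c^\infty(\R^2_+)$. Data in $\mathcal C$ give global smooth solutions of Euler that stay in $\mathcal C$, with $u_2=0$ and $u_1\ge0$ on the axis. The impulse and the energy are the integrals over $\R^2_+$
\[
P(\gamma)=\int x_2\gamma\,dx,\qquad E(\gamma)=\frac1{8\pi}\iint\log\Big(1+\frac{4x_2y_2}{|x-y|^2}\Big)\gamma(x)\gamma(y)\,dx\,dy .
\]
Let $\omega_L$ be the Lamb dipole of radius 1 and velocity $e_1$. On $\R^2_+$ it is bounded, nonnegative, even in $x_1$, and supported in $|x|\le1$. By the explicit formula \cite[(1.3)]{AC}, its velocity field $u_L=k*\omega_L$ satisfies
\[
|u_L(x)|=|x|^{-2}\ \text{ for }|x|\ge1,\qquad u_{L,1}(0)>2 .
\]
Since it travels with speed 1, $\int_{\R^2_+}u_{L,1}\omega_L=\int_{\R^2_+}\omega_L$. We use the following consequence of Theorems 1.3 and 1.5 of Abe-Choi~\cite{AC}.

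\medskip
\noindent(AC) \emph{Let $\gamma_n\ge0$ be bounded in $L^1(\R^2_+)$. If $\|\gamma_n\|_{L^2}$, $P(\gamma_n)$ and $E(\gamma_n)$ converge to the corresponding values for $\omega_L$, then $\inf_\tau\|\gamma_n-\omega_L(\cdot-\tau e_1)\|_{L^2}\to0$.}

\begin{Lm}
Let $\bar u$ be the Euler solution with initial vorticity $\bar\omega_0\in\mathcal C$, and let $0\le t'<t''<T$. There are $\gamma_V\in\mathcal C$ and $q_V\in\R$ for which the solution $u^V$ with initial vorticity $\bar\omega_0+\gamma_V$ has the following properties as $V\to\infty$.

(a) $q_V\to-\infty$, $E(\gamma_V)\to0$, and $\|\gamma_V\|_{L^p}\to0$ for $1\le p<2$.

(b) $u^V\to\bar u$ and $\partial_tu^V\to\partial_t\bar u$, with all spatial derivatives, locally uniformly on $\R^2\times[0,t']$.

(c) For large $V$, the particle issued from $(q_V,0)$ lies in $x_1>5$ at time $t''$.
\end{Lm}

Proof: Let $t_*=(t'+t'')/2$ and $r=e^{-V}$. Take uniformly bounded $\omega_L^V\in\mathcal C$, supported in $|x|\le1$, that converge to $\omega_L$ in $L^2$. Set
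\[
\gamma_V(x)=\frac Vr\,\omega_L^V\Big(\frac{x+Vt_*e_1}r\Big),\qquad q_V=-Vt_*+r .
\]
Then $\|\gamma_V\|_{L^p}\le CVr^{2/p-1}$ and $E(\gamma_V)\le CV^2r^2$, which gives (a). In this proof constants may depend on $\bar\omega_0$ and $T$, but not on $V$.

Write the vorticity of $u^V$ as $\sigma+\gamma$, where $\sigma$ and $\gamma$ are the transports of $\bar\omega_0$ and $\gamma_V$ by $u^V$. Let $U=k*\sigma$ and $v=k*\gamma$. If $U$ has Lipschitz constant $\ell$ on a half plane $\{x_1\le c\}$ containing the support of $\gamma$, then
\begin{equation}\label{eq:PE}
\Big|\frac d{dt}P(\gamma)\Big|\le\ell P(\gamma),\qquad\Big|\frac d{dt}E(\gamma)\Big|\le4\ell E(\gamma).
\end{equation}
Indeed, transport by $v$ changes neither quantity, and $|U_2|\le\ell x_2$. Under transport by $U$, the ratio $z=4x_2y_2/|x-y|^2$ satisfies $|z'|\le4\ell z$, and $z/(1+z)\le\log(1+z)$.

\emph{Step 1: the two parts stay apart.} For $t\le T$ the vorticity $\bar\omega$ of $\bar u$ is supported in a compact subset of $\{x_2\ge5h\}$, for some $h>0$. Let $L=1+\sup_{t\le T}\|\nabla\bar u\|_{L^\infty}$. Consider the largest initial subinterval of $[0,T]$ on which
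\begin{equation}\label{eq:boot}
\operatorname{supp}\gamma\subset\{x_2\le h\},\qquad\operatorname{supp}\sigma\subset\{x_2\ge4h\},\qquad\|U-\bar u\|_{C^1}\le1 .
\end{equation}
There $v$ and each of its spatial derivatives are $O(Vr)$ on $\{x_2\ge2h\}$, because $\|\gamma\|_{L^1}\le CVr$. In particular $\sigma$ is supported in a fixed compact set. The difference $\rho=\sigma-\bar\omega$ solves
\[
\partial_t\rho+(U+v)\cdot\nabla\rho+(k*\rho+v)\cdot\nabla\bar\omega=0,\qquad\rho(0)=0 .
\]
The usual energy estimate gives $\frac d{dt}\|\rho\|_{H^m}\le C_m(\|\rho\|_{H^m}+\|\rho\|_{H^m}^2+Vr)$ for $m\ge3$. So $\rho\to0$ in every $H^m$, and the trajectories issued from $\operatorname{supp}\bar\omega_0$ converge to those of $\bar u$. This improves the last two conditions in (\ref{eq:boot}).

By (\ref{eq:PE}), $P(\gamma)\le CVr^2$. Put $h'=\frac12he^{-(L+1)T}$. The part of $\gamma$ above the height $h'/2$ has mass $O(Vr^2)$ and maximum $O(V/r)$. Since $\|k*f\|_{L^\infty}^2\le C\|f\|_{L^1}\|f\|_{L^\infty}$, it induces a velocity $O(V\sqrt r)$. The remaining part induces a velocity $O(Vr)$ on $\{x_2\ge h'\}$. So for large $V$ we have $u_2^V\le(L+1)x_2$ on $\{x_2\ge h'\}$, and $\gamma$ stays supported in $\{x_2\le h/2\}$. Hence (\ref{eq:boot}) and these conclusions hold on all of $[0,T]$.

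\emph{Step 2: the motion of the dipole.} Consider an initial time interval on which
\begin{equation}\label{eq:boot2}
\Big|\log\frac{P(\gamma)}{P(\gamma_V)}\Big|+\Big|\log\frac{E(\gamma)}{E(\gamma_V)}\Big|\le V^{-1/2}.
\end{equation}
All terms $o(\cdot)$ below are uniform on this interval. The $L^p$ norms of $\gamma$ are conserved. So by (AC), $\frac rV\gamma(r\,\cdot,t)$ differs from a horizontal translate of $\omega_L$ by $o(1)$ in $L^2$. The difference is bounded in $L^1\cap L^\infty$. It is therefore $o(1)$ in $L^{3/2}\cap L^3$, and its velocity is $o(1)$ in $L^\infty$.

In the original variables, the center of this translate is determined up to $o(r)$. To fix it, take $\varphi\in C_c^\infty(\R^2)$ with $\varphi(y)=y_1$ for $|y|\le2$, and require
\[
\int_{\R^2_+}\varphi\Big(\frac{x-\tau e_1}r\Big)\gamma(x,t)\,dx=0 .
\]
We have $\int_{\R^2_+}y_1\omega_L=0$ and $\int_{\R^2_+}\omega_L>0$. So this equation has exactly one solution $\tau(t)$ within $r/2$ of the center, and that solution is within $o(r)$ of it. By the implicit function theorem $\tau$ is $C^1$, and $\tau'\int\partial_1\varphi\,\gamma=\int\nabla\varphi\cdot u^V\gamma$. Since $U$ is bounded, we obtain
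\[
u^V=Vu_L\Big(\frac{x-\tau e_1}r\Big)+o(V),\qquad\tau'=V+o(V),\qquad\tau(0)=-Vt_*+o(r).
\]
On the line $x_1=\tau+2r$ we have $u_1^V\le V/4+o(V)<\tau'$. At the point $(\tau,0)$ we have $u_1^V>\tau'$. Consequently $\gamma$ stays supported in $\{x_1\le\tau+2r\}$, and the particle issued from $(q_V,0)$ stays to the right of $\tau$.

The field $U$ is $L$-Lipschitz, and $\sigma$ is supported in a fixed compact set. So while $\tau\le6$ we may take $\ell=C/(1+\tau^2)$ in (\ref{eq:PE}). Then $\int\ell\,dt\le C/V$, which improves (\ref{eq:boot2}). The description above therefore holds until $\tau=6$, and this happens at a time $t_*+o(1)<t''$. Since $u_1^V\ge0$ on the axis, (c) follows.

For $t\le t'$ the support of $\gamma$ lies in $\{x_1\le-V(t_*-t')/2\}$. On compact sets, $v$ and $\partial_tv=-k*\dv(u^V\gamma)$ are then $O(V^2r)$, together with each of their spatial derivatives. By Step 1, $U$ and $\partial_tU=-k*\dv(u^V\sigma)$ converge to $\bar u$ and $\partial_t\bar u$ with all spatial derivatives. This is (b). \qed

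\begin{Thm}
For every $0<T<\infty$ there is a smooth solution of the Euler equations on $\R^2\times[0,T)$ with
\[
\sup_{t<T}\big(\|u(t)\|_{L^2}+\|\omega(t)\|_{L^p}\big)<\infty\qquad\text{for every }1\le p<2,
\]
and a smooth bounded scalar convected by it, two of whose level curves form a sharp front at time $T$.
\end{Thm}

Proof: Let $t_n=T(1-2^{-n})$ and $u^0=0$. Given $u^{n-1}$, apply Lemma 5 with $t'=t_{n-1}$ and $t''=t_n$ to obtain $u^n$, $\gamma_n$ and $q_n$. Let $\mathcal B_n$ be a closed disc about the origin, of radius at least $n$, that contains $(q_i,0)$ for $i<n$. We take $V$ so large that (c) and the following hold.

\begin{itemize}
\item $q_n\le-n$, and $E(\gamma_n)^{1/2}+\|\gamma_n\|_{L^p}\le2^{-n}$ for $1\le p\le2-1/n$.
\item On $\mathcal B_n\times[0,t_{n-1}]$, the spatial derivatives of order at most $n$ of $u^n-u^{n-1}$ and of $\partial_t(u^n-u^{n-1})$ are at most $2^{-n}$.
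\item The trajectories of $u^n$ and $u^{n-1}$ through any point of $\mathcal B_n\times[0,t_{n-1}]$ stay within $2^{-n}$ of each other on $[0,t_{n-1}]$.
\end{itemize}
The last condition can be met by (b) and Gronwall's inequality.

The $u^n$ converge to a smooth solution $u$ of Euler on $\R^2\times[0,T)$, with $u_2=0$ and $u_1\ge0$ on the axis. Their trajectories converge to trajectories of $u$, which therefore exist on all of $[0,T)$. Each $u^n$ conserves its energy and the $L^p$ norms of its vorticity. Fatou's lemma gives
\[
\|u(t)\|_{L^2}\le C\sum_nE(\gamma_n)^{1/2}<\infty,\qquad\|\omega(t)\|_{L^p}\le2\sum_n\|\gamma_n\|_{L^p}<\infty .
\]
Under the flow of $u$, the particle issued from $(q_n,0)$ lies in $x_1>4$ at time $t_n$. Particles on the axis keep their order and $q_n\to-\infty$, so $u$ sweeps the axis. Lemma 4 completes the proof. \qed

\begin{Cor}
Let $1\le p\le\infty$. There is a smooth finite energy solution of Euler in the plane, with $\sup_{t<T}\|\omega\|_{L^p}<\infty$, that forms a sharp front at a finite time $T$, if and only if $p<2$.
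\end{Cor}

Proof: For $p>2$ the velocity is bounded, and Theorem 1 applies with $\beta=0$. The case $p=2$ is Theorem 2, and the case $p<2$ is Theorem 3. \qed

\end{document}
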